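\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large Higher group Weyl symmetry at fixed points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify higher group Weyl symmetries, in which a Weyl transformation shifts the background gauge fields of higher-form symmetries, and we ask whether they survive at a fixed point. In any dimension $d\ge3$, and for all form degrees allowed by unitarity, the consistent shifts are given by a nilpotent derivation on the algebra of characteristic forms together with its cocycles. We then show that at a unitary conformal fixed point the trace of the energy-momentum tensor contains no operator with spin, to all orders in the curvature and the field strengths. There is therefore no term for such a shift to replace. Unitarity cannot be dropped: quenched QED is a line of fixed points with a 2-group Weyl symmetry, and the four-derivative scalar is an exactly solvable fixed point with a 3-group Weyl symmetry.
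\end{abstract}

\section{Introduction}

Higher-form symmetries \cite{GKSW} can combine with ordinary ones into higher groups, which are recognized by the way one gauge transformation shifts the background field of another \cite{CDI,BCH}. Nakayama \cite{N} observed that Weyl transformations can behave in the same way. In four-dimensional Abelian gauge theories, an operator-valued term of the Weyl anomaly can be traded for a shift of a 2-form background. His construction leaves open which other shifts are consistent, and whether any of them persists when the couplings stop running.

In this paper, we answer both questions. We first solve the Wess--Zumino condition for $q$-form gauge fields with $q\le d/2$ in every dimension $d\geq3$, and for all relevant degrees when $d=4$. Our main result is that at a unitary fixed point no operator with spin appears in the trace of the energy-momentum tensor, whatever the background. We also construct non-unitary fixed points at which higher group Weyl symmetry is realized.

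Two earlier lines of work come closest. First, it is known that a conserved 2-form current of a unitary four-dimensional conformal field theory is a free field \cite{CDI,HI,LZ}.\footnote{See \cite{NS} for recent consequences for Abelian gauge theories.} The four-dimensional case of our main result is expected from this fact. A conserved $q$-form with $q<d/2$ need not be free, so the general case needs another argument. Second, Farnsworth, Luty and Prilepina \cite{FLP} constrained the trace in a purely gravitational background, using unitarity bounds and the commutativity of Weyl transformations. Their survey of operators with spin stops at 2-forms. With gauge fields, or with the metric alone in $d\ge8$, there are terms such as $\tr(R\wedge R)\cdot J$, with $J$ a conserved 4-form, that pass both tests. We exclude all of them by a special conformal Ward identity combined with a rotational selection rule.

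In section 2, we review the example of \cite{N}, derive the classification, and study unitary and non-unitary fixed points in turn. In section 3, we discuss consequences and the cases that we have not covered.

\section{Higher group Weyl symmetry in $d$ dimensions}

\subsection{2-group Weyl symmetry}

Take a four-dimensional theory with two $U(1)$ symmetries and a mixed Weyl anomaly, and gauge one of them. The trace then contains
\begin{align}
T^\mu_\mu=\tau_{BC}\,F_{\mu\nu}f^{\mu\nu}+\cdots, \label{trace4}
\end{align}
where $f$ is dynamical and $F$ is the remaining background field strength. Since $f$ is the current of the magnetic 1-form symmetry, it couples to a background 2-form $B$. Hence \eqref{trace4} is reproduced by \cite{N}
\begin{align}
\delta_\sigma g_{\mu\nu}=2\sigma g_{\mu\nu},\qquad \delta_\sigma B=\tau\,\sigma *F, \label{two}
\end{align}
with $\tau\propto\tau_{BC}$. Physically, the global current mixes with $\partial^\mu f_{\mu\nu}$ under renormalization \cite{CMW}.

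If a coupling $e$ runs, the redefinition $B\to B+y(e)*F$ changes $\tau$ by $\beta(e)y'(e)$. Thus $\tau$ can be removed, locally in coupling space, wherever $\beta\neq0$. At a fixed point it cannot be removed in this way, and this is the case we study.

\subsection{Local renormalization group equation}

We work in Euclidean signature with $d\geq 3$, and we allow complex coefficients. The backgrounds are the metric, Abelian or non-Abelian flavor gauge fields, and flavor-neutral Abelian $q$-form gauge fields. A $q$-form gauge field couples to a conserved $q$-form current of dimension $d-q$. Except in the four-dimensional examples we take $q\le d/2$, which is the range allowed by unitarity \cite{LZ}.

Local covariant expressions are polynomials in the blocks $\nabla^k\sigma$, $\nabla^kF$ and $\nabla^kR$, where $F$ is a $(q+1)$-form field strength and $R$ is the Riemann tensor. The \emph{weights} of these blocks are $k$, $k+q+1$ and $k+2$. The \emph{order} of a monomial is its number of $F$ and $R$ factors.

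At a fixed point, the local renormalization group equation \cite{Osborn} for $\mathcal W=-\log\mathcal Z$ reads
\begin{align}
\int d^dx\,2\sigma g_{\mu\nu}\frac{\delta\mathcal W}{\delta g_{\mu\nu}}=\sum_O\int d^dx\sqrt g\;X_O(\sigma)\cdot\langle O\rangle+\mathcal A_\sigma . \label{LRG}
\end{align}
Here $\mathcal A_\sigma$ is a local c-number, $O$ runs over covariantized primaries, and $X_O$ is a covariant polynomial of weight $d-\Delta_O$ that is linear in $\sigma$. When $O$ is a current, its term can be moved to the left as a shift of its gauge field. Such a shift is what we mean by a higher group Weyl symmetry.

We will use one fact about rotations twice. Say that an irreducible tensor representation of $SO(d)$ has $r$ rows if its highest weight has $r$ non-zero entries. Then
\begin{align}
\text{it has no non-zero $SO(d-m)$ invariant vector if } m<r. \label{fact}
\end{align}
Indeed, by the interlacing branching rule, each restriction $SO(n)\to SO(n-1)$ removes at most one row. A $q$-form with $q\le d/2$ has $q$ rows, as do its chiral halves when $2q=d$.

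The following lemma adapts the invariant theory of Gilkey and of Atiyah, Bott and Patodi \cite{ABP} to our blocks.\footnote{A version for differential forms without a metric is in \cite{NavS}.}

\medskip\noindent
\textbf{Lemma 1.} \emph{A non-zero covariant polynomial of weight $w$ in a representation with $r$ rows has $w\ge r$. A $q$-form of weight $q\le d/2$ that is linear in $\sigma$ has the form}
\begin{align}
X=\sigma P+d\sigma\wedge P'+*(\sigma\tilde P+d\sigma\wedge N), \label{form}
\end{align}
\emph{where $P,P',\tilde P,N$ are wedge polynomials in the field strengths and the Pontryagin forms. The starred part occurs only if $2q=d$.}

\medskip
To see this, use the Ricci and Bianchi identities to replace each block by its projection on the permutation symmetry of its linearization. The remainders are products of blocks with the same total weight, and are treated in the same way. The three kinds of blocks then take values in the span of the tensors
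\begin{align}
p^{\otimes k},\qquad p^{\otimes k}\otimes(p\wedge e_1\wedge\dots\wedge e_q),\qquad p^{\otimes k}\otimes(p\wedge e)\otimes(p\wedge e).
\end{align}
These are made of $c=1$, $q+1$ and $2$ vectors, with $c=0$ for an undifferentiated $\sigma$. In each case $c$ is at most the weight, with equality only for $\sigma$, $d\sigma$, $F$ and $R$. A covariant multilinear map evaluated on such tensors is invariant under the rotations that fix all $\sum c$ vectors. Therefore \eqref{fact} gives $r\le\sum c\le w$.

For the second statement, write $X$ as a sum of contractions with metrics and at most one $\epsilon$ tensor. In a term without $\epsilon$, all $q$ free indices sit on blocks, and a block carries at most $c$ antisymmetrized indices. So $q\le\sum c\le w=q$, and every inequality is saturated. All indices of $d\sigma$ and $F$ are then free, and each $R$ has two free indices. The cyclic identity moves these two into the last pair, and the other indices contract into the forms $\tr R^{2k}$. For a term with $\epsilon$, the same count applied to its Hodge dual gives $d-q\le q$. This proves \eqref{form}.

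\subsection{Consistency conditions}

Let the symmetry be a direct product, and let the Abelian gauge fields $A^a$, of degree $q_a$, shift by gauge-invariant $q_a$-forms of weight $q_a$. By Lemma 1 a non-Abelian gauge field cannot shift. We require that two Weyl transformations commute up to a gauge transformation, and we identify shifts that are related by local redefinitions of the backgrounds.\footnote{The analogous problem for scalar sources and the metric is studied in \cite{ST}.}

Let $\mathcal R$ be the graded-commutative algebra generated by the $F^a=dA^a$ with $q_a<d/2$, the characteristic forms of the non-Abelian flavor group, and the Pontryagin forms. We only need its elements of degree at most $d/2$. Such an element vanishes on all backgrounds only if it is the zero polynomial, as Step 5 of section 2.5 shows.

\medskip\noindent
\textbf{Theorem 1.} \emph{Up to a gauge transformation, every shift has the form}
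\begin{align}
\delta_\sigma A^a=\sigma P^a+*(\sigma\tilde P^a+d\sigma\wedge N^a),\qquad P^a,\tilde P^a,N^a\in\mathcal R, \label{shift}
\end{align}
\emph{with the starred part present only for $2q_a=d$. Let $Q$ be the odd derivation of $\mathcal R$ with $QF^a=P^a$ that annihilates the other generators. The shift is consistent if and only if}
\begin{align}
QP^a=Q\tilde P^a=QN^a=0 \label{WZ}
\end{align}
\emph{for all $a$. In particular $Q^2=0$. Apart from linear changes of basis of the $A^a$, redefinitions leave $P^a$ and $\tilde P^a$ unchanged and change $N^a$ by an arbitrary $Q$-exact element.}

\medskip
The form \eqref{shift} follows from Lemma 1, because $d\sigma\wedge P'=d(\sigma P')$ is a gauge transformation. The field strengths of the middle-degree fields have too high a degree to appear. The other ones obey $\delta_\sigma F^a=d\sigma\wedge P^a$, and the Pontryagin forms are Weyl invariant \cite{CS}. Hence $\delta_\sigma=d\sigma\wedge Q$ on $\mathcal R$. The Hodge star is Weyl invariant in the middle degree, so with $\eta=\sigma_2d\sigma_1-\sigma_1d\sigma_2$ we find
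\begin{align}
[\delta_{\sigma_1},\delta_{\sigma_2}]A^a=\eta\wedge QP^a+*(\eta\wedge Q\tilde P^a+d\eta\wedge QN^a). \label{comm}
\end{align}
This shows that \eqref{WZ} is sufficient.

Conversely, \eqref{comm} must be closed. We evaluate its exterior derivative at the origin of normal coordinates, and use
\begin{align}
\sum_\mu\iota_{e_\mu}(e^\mu\wedge\alpha)=(d-\deg\alpha)\,\alpha . \label{iota}
\end{align}
For $\sigma_1=\frac12(k\cdot x)^2$ and $\sigma_2=1$ we get $\iota_k(k\wedge Q\tilde P^a)=0$ for all $k$, so $Q\tilde P^a=0$. For the same $\sigma_1$ and $\sigma_2=l\cdot x$ we get $\iota_k(k\wedge l\wedge QN^a)=0$ for all $k$ and $l$, so $QN^a=0$. What remains is $d\eta\wedge QP^a=0$, which gives $QP^a=0$.

Finally, by Lemma 1 with constant $\sigma$, the possible redefinitions are $A^a\to A^a+U^a+*\tilde U^a$ with $U^a,\tilde U^a\in\mathcal R$. They do not change the generators of $\mathcal R$. They change the shift by $d(\sigma QU^a)+*(d\sigma\wedge Q\tilde U^a)$, that is, $N^a\to N^a+Q\tilde U^a$. No non-zero shift \eqref{shift} is itself closed for all $\sigma$: the second derivatives of $\sigma$ force $N^a=0$, and the first derivatives force $P^a+*\tilde P^a=0$, whose two terms have opposite parity. This completes the proof.

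For example, let $d=6$, with field strengths $F$ for the 1-forms and $H=dB$ for the 2-forms, and with 3-form gauge fields $C$. The general solution is
\begin{align}
\delta_\sigma B=\sigma\rho F,\qquad \delta_\sigma C=\sigma(uH+\tau *H)+*(d\sigma\wedge\kappa F).
\end{align}
The constant matrices obey $u\rho=\tau\rho=0$, and $\kappa$ is defined modulo $y\rho$. The non-linear shifts $\sigma F\wedge F$ and $\sigma\,\tr(R\wedge R)$ first occur in $d=8$.

\subsection{Four dimensions}

In $d=4$ we can also include 3-form gauge fields $C$, which lie outside the range of Theorem 1. This exhausts the possibilities, since a 4-form couples to the identity. The general solution is
\begin{align}
\delta_\sigma B&=\sigma(\rho F+\tau *F),\cr
\delta_\sigma C&=\sigma(uH+v\,d{*F})+\gamma *(G_{\mu\nu}\nabla^\nu\sigma\,dx^\mu),\qquad u\rho=u\tau=0, \label{four}
\end{align}
where $G_{\mu\nu}$ is the Einstein tensor. The coefficient $\tau$ is that of \eqref{two}, and $\rho$ is its partner of opposite parity.

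The first line is Theorem 1. For the second line, the 3-forms of weight 3 that contain a gauge field are $\sigma H$, $\sigma d{*F}$, $d\sigma\wedge *F$ and $d\sigma\wedge F$. Modulo exact forms only the first two remain. Their commutator is $\eta\wedge u(\rho F+\tau *F)$, which is closed only if $u\rho=u\tau=0$.

The gravitational terms are dual to the vectors
\begin{align}
\sigma\nabla^\mu R,\qquad R\nabla^\mu\sigma,\qquad G^{\mu\nu}\nabla_\nu\sigma,\qquad\nabla^\mu\Box\sigma ,
\end{align}
where $R$ is now the Ricci scalar. We have
\begin{align}
\delta_\sigma(\sqrt g\,\nabla^\mu R)&=-\sqrt g\,(2R\nabla^\mu\sigma+6\nabla^\mu\Box\sigma),\cr
\delta_\sigma R&=-2\sigma R-6\Box\sigma,\qquad
\delta_\sigma G_{\mu\nu}=-2\nabla_\mu\nabla_\nu\sigma+2g_{\mu\nu}\Box\sigma .
\end{align}
A redefinition of $C$ by $*dR$ removes the fourth vector. The commutator of the others must be divergence free. For $\sigma_2=1$ only the first contributes, and its divergence contains $\Box^2\sigma_1$, so it is excluded. The second gives $-6(\Box\sigma_1\nabla^\mu\sigma_2-\Box\sigma_2\nabla^\mu\sigma_1)$, which is not divergence free either. The third gives
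\begin{align}
2\nabla_\nu(\nabla^\nu\sigma_1\nabla^\mu\sigma_2-\nabla^\mu\sigma_1\nabla^\nu\sigma_2),
\end{align}
which is a gauge transformation of $C$. This proves \eqref{four}. The only redefinition left that acts non-trivially is $B\to B+y*F$, which changes $v$ by a multiple of $uy$.

The $\gamma$ term is the familiar descent of the Euler density $E_4$,
\begin{align}
\delta_\sigma(\sqrt gE_4)=8\sqrt g\,\nabla_\mu(G^{\mu\nu}\nabla_\nu\sigma), \label{euler}
\end{align}
in a new role. For $\gamma\ne0$ two Weyl transformations fail to commute, and they close on a gauge transformation with parameter proportional to $*(d\sigma_1\wedge d\sigma_2)$.

\subsection{Unitary fixed points}

We make the following standard assumptions.
\begin{itemize}
\item[(A1)] In the trivial background the theory is a unitary conformal field theory with a traceless energy-momentum tensor. Thus every $X_O$ in \eqref{LRG} has order at least one.
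\item[(A2)] Order by order in the backgrounds, the correlation functions are distributions, and they are diffeomorphism covariant up to c-number anomalies.
\item[(A3)] The trace has the local expansion \eqref{LRG}. Likewise, the covariant divergence of a conserved current is a sum of local operators multiplied by covariant background polynomials of order at least one.
\end{itemize}
We do not assume that currents are the only operators in \eqref{LRG}, or that they are flavor singlets.

\medskip\noindent
\textbf{Theorem 2.} \emph{Under (A1)--(A3), in any $d\ge3$, the right-hand side of \eqref{LRG} can be written in terms of scalar primaries alone. In particular, suppose that the theory realizes \eqref{shift} and that its currents, split into chiral halves in the middle degree, are linearly independent primaries. Then $P^a=\tilde P^a=0$, and the $N^a$ term only rewrites scalar terms.}

\medskip\noindent
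\emph{Step 1: only conserved forms can appear.}
Let $O$ be a non-scalar primary with $X_O\ne0$. Let its highest weight have $r$ rows, of which $r_1$ have the maximal length $\ell$. The unitarity bound \cite{Bounds} is
\begin{align}
\Delta_O\ge d-1+\ell-r_1 .
\end{align}
Together with Lemma 1 it gives
\begin{align}
r_1\le r\le d-\Delta_O\le r_1+1-\ell .
\end{align}
Hence $\ell=1$, and $O$ is a $q$-form $J$ with $q\le d/2$ and $\Delta=d-q$. It saturates the bound, so its divergence has zero norm and vanishes:
\begin{align}
\mathsf P^\mu|J_{\mu\mu_2\cdots\mu_q}\rangle=0 . \label{null}
\end{align}
For $2q=d$ we take $J$ to be chiral. Let $\Pi$ be the identity for $2q<d$, and for $2q=d$ the projector $\frac12(1+\zeta*)$, with $\zeta$ a phase, on the forms that couple to $J$. Since $\Pi*\propto\Pi$, Lemma 1 lets us write $X_J=\sigma P+d\sigma\wedge P'$ in both cases.

\medskip\noindent
\emph{Step 2: induction on the order.}
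Let $n\ge1$ be the lowest order at which a non-scalar operator appears. The polynomial $P'$ is covariantly closed, so integration by parts turns $(d\sigma\wedge P')\cdot J$ into $\sigma P'$ times the divergence of $J$. By (A3), this has order at least $n+1$. We may therefore assume that the non-scalar terms of order $n$ are $\sigma P_J\cdot J$. We will show that every $P_J$ vanishes at this order. The first statement of the theorem then follows by induction, because a non-scalar term has weight at most $d/2$ and so has bounded order.

\medskip\noindent
\emph{Step 3: a selection rule.}
Write $g=\delta+h$, and let $\Phi$ denote the collection of $h$ and the gauge fields, all with compact support. As before, assign $c=2$ to $h$ and $c=q_i+1$ to a $q_i$-form. A scalar test function has $c=1$.

\medskip\noindent
\textbf{Lemma 2.} \emph{Let $U$ be a multilinear distribution on sources $\Phi_1,\dots,\Phi_m$ with values in $q$-forms, $q\le d/2$. Suppose that it is translation invariant and rotation covariant. If $\sum_ic_i\le q$, then $U=0$.}

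\medskip
It is enough to evaluate $U$ on spherical bumps $\Phi_i=\epsilon_i\,\phi_i(|x-x_i|)$, whose span is dense. We can take each polarization $\epsilon_i$ to be $e_1\wedge\dots\wedge e_{q_i}$ for a form and $e\otimes e$ for $h$. Translate $x_1$ to the origin. The configuration is then specified by $m-1$ position vectors and $\sum(c_i-1)$ polarization vectors, at most $q-1$ vectors in all. The value of $U$ is invariant under the rotations fixing them, and it vanishes by \eqref{fact}. Note that this argument includes all contact terms.

\medskip\noindent
\emph{Step 4: the special conformal Ward identity.}
In radial quantization, sources inside a ball prepare a state $|\Phi\rangle$. We normalize it by $\langle0|\Phi\rangle=1$, which removes all c-number anomalies. Let $\xi$ be a conformal Killing vector of flat space, with charge $\mathsf L_\xi$ and $\sigma_\xi=\partial\cdot\xi/d$. A diffeomorphism along $\xi$, followed by the Weyl rescaling of the metric by $-\sigma_\xi$, acts as
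\begin{align}
\delta_\xi h=\mathcal L_\xi h-2\sigma_\xi h,\qquad \delta_\xi A=\mathcal L_\xi A .
\end{align}
This action is linear and preserves the type of each source. By (A2) and \eqref{LRG}, for any state $\langle v|$ of definite dimension,
\begin{align}
\langle v|\mathsf L_\xi|\Phi\rangle=\frac{d}{dt}\langle v|\Phi+t\delta_\xi\Phi\rangle\Big|_{t=0}-\sum_O\int d^dx\sqrt g\,X_O(\sigma_\xi)\cdot\langle v|O(x)|\Phi\rangle_c , \label{Ward}
\end{align}
where the subscript $c$ denotes the connected part.

Suppose that $P_J\ne0$ at order $n$. Choose a list of sources $\Phi_1,\dots,\Phi_n$ that matches one of its monomials, so that $\sum c_i=q$. Take $\langle v|=\langle J^{\mu\mu_2\cdots\mu_q}|$ and $\mathsf L_\xi=\mathsf K_\mu$, for which $\sigma_\xi=2x_\mu$, and sum over $\mu$. We keep the part of \eqref{Ward} that is multilinear in the list. Since $J$ is primary, $\langle J|\mathsf P_\nu=0$. Hence $\langle J|\Phi\rangle$ and $\langle J|O(x)|\Phi\rangle_c$ are translation invariant, and Lemma 2 applies to them. There are four kinds of terms.
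\begin{itemize}
\item The left-hand side vanishes, by the adjoint of \eqref{null}.
\item The first term on the right is $\langle J|\Phi\rangle$ evaluated on sources of the same types, with $\sum c_i=q$. It vanishes by Lemma 2.
\item For a scalar $O$, the coefficient $X_O$ uses up at least one source, and that source has $c\ge2$. The matrix element involves the other sources and one scalar insertion, so its total $c$ is at most $q-1$. It vanishes by Lemma 2.
\item For a non-scalar $J'$, the coefficient uses up all $n$ sources. The matrix element is then $\langle J|J'(x)|0\rangle=\langle J|J'\rangle$, which does not depend on $x$.
\end{itemize}
In an orthonormal basis of primaries only $J'=J$ contributes, and we obtain
\begin{align}
\int d^dx\;\iota_x\,\Pi P_J^{\rm lin}=0 . \label{moment}
\end{align}
Here $P_J^{\rm lin}$ is the multilinear part of $P_J$, and $\iota_x$ is contraction with the vector $x^\mu$.

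\medskip\noindent
\emph{Step 5: this moment does not vanish.}
For a plane wave $h=\epsilon\otimes\epsilon\,e^{ip\cdot x}$, the linearized curvature is $\frac12(p\wedge\epsilon)\otimes(p\wedge\epsilon)e^{ip\cdot x}$. On plane waves we therefore have
\begin{align}
P_J^{\rm lin}=\Sigma\;(p_1\wedge\epsilon_1)\wedge\dots\wedge(p_n\wedge\epsilon_n)\,e^{ik\cdot x},\qquad k=\sum_ip_i . \label{plane}
\end{align}
If the list contains no metric perturbation, $\Sigma$ is a non-zero constant. Otherwise $\Sigma$ is a linear combination of symmetrized products of traces of the matrices $p_i\wedge\epsilon_i$ of the metric perturbations. Its coefficients are non-zero multiples of those of the Pontryagin monomials in $P_J$.

We can replace $p_1$ by $k$ in the wedge product. Hence $P_J^{\rm lin}=d\omega$, where $\omega$ is the local multilinear expression with symbol
\begin{align}
-i\,\Sigma\;\epsilon_1\wedge(p_2\wedge\epsilon_2)\wedge\dots\wedge(p_n\wedge\epsilon_n).
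\end{align}
For compactly supported sources, integration by parts and \eqref{iota} give
\begin{align}
\int d^dx\,\iota_xd\omega=-(d-q+1)\int d^dx\,\omega,\qquad\int d^dx\,\iota_x{*d\omega}=0 .
\end{align}
The second integral vanishes because $\sum_\mu e^\mu\wedge e^\mu=0$. So \eqref{moment} says that $\int d^dx\,\omega=0$ for all sources, that is, the symbol of $\omega$ vanishes at $k=0$. The wedge product in the symbol is generically non-zero at $k=0$, so $\Sigma$ must vanish there.

This is impossible if $\Sigma$ is a non-zero constant. In the other case, choose the metric polarizations orthogonal to all momenta. The products $\epsilon_i\cdot\epsilon_j$ and $p_i\cdot p_j$ with $i<j$ are independent variables even at $k=0$, since $d\ge 2q\ge4n$ and momentum conservation only determines the $p_i^2$. A trace of $2j$ matrices is $(-1)^j$ times a sum of two alternating cycles,
\begin{align}
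(\epsilon_1\cdot\epsilon_2)(p_2\cdot p_3)\cdots(p_{2j}\cdot p_1)+(p_1\cdot p_2)(\epsilon_2\cdot\epsilon_3)\cdots(\epsilon_{2j}\cdot\epsilon_1).
\end{align}
All terms that come from one Pontryagin monomial thus have the same sign. Different Pontryagin monomials give different lists of cycle lengths, and so different monomials in the independent variables. Nothing can cancel, and $\Sigma\ne0$ at $k=0$. This contradiction shows that $P_J=0$ at order $n$, and completes the induction.

\medskip
For the second statement of the theorem, integrate the $N^a$ term by parts. It becomes $\sigma N^a\wedge dJ_a$, and $dJ_a$ is a combination of the divergences of the two chiral halves of $J_a$. By (A3), it contains only operators of dimension at most $d/2-1$, and these are scalars by the unitarity bound. The non-scalar terms that remain are $\sigma P^a\cdot J_a$, or in the middle degree $\sigma(P^a\pm\zeta^{-1}\tilde P^a)\cdot J_{a\pm}$. Steps 3--5 set their coefficients to zero order by order, so $P^a=\tilde P^a=0$.

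\subsection{Non-unitary fixed points}

Unitarity was used in the bound of Step 1 and in the null equation \eqref{null}. Two four-dimensional examples show that it cannot be dropped.

The first realizes \eqref{two} to all orders in perturbation theory. Consider massless quenched QED, written with a Dirac fermion $\psi$ and a commuting Dirac spinor $\chi$ \cite{Morel}:
\begin{align}
S=\int d^4x\sqrt g\Big(\frac{f_{\mu\nu}f^{\mu\nu}}{4e^2}+\bar\psi\gamma^\mu(\nabla_\mu-ia_\mu-iA_\mu)\psi+\bar\chi\gamma^\mu(\nabla_\mu-ia_\mu)\chi\Big)+\frac{i}{2\pi}\int B\wedge f .
\end{align}
Here $f=da$ is dynamical, while $A$ and $B$ are backgrounds. Every matter loop to which $A$ is not attached cancels between $\psi$ and $\chi$. Hence $e$ does not run, and we have a line of fixed points.

By power counting, gauge invariance, chirality, parity and charge conjugation, the only other counterterms are wave function renormalizations, c-numbers and $F_{\mu\nu}f^{\mu\nu}$. The last one comes from the vacuum polarization diagrams with exactly one matter loop. These diagrams define the quenched beta function $\beta_{\rm q}$ \cite{JWB}, which is the part of the QED beta function linear in the number of flavors. In the convention where ordinary QED has $T^\mu_\mu=\beta f_{\mu\nu}f^{\mu\nu}/2e^3$, they contribute $\beta_{\rm q}[(f+F)^2-f^2]/2e^3$. We obtain \eqref{trace4} with
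\begin{align}
\tau_{BC}=\frac{\beta_{\rm q}(e)}{e^3}=\frac1{12\pi^2}\Big(1+\frac{3e^2}{16\pi^2}+\cdots\Big).
\end{align}
This coefficient cannot be redefined away, because the actual beta function is zero. The theory escapes Theorem 2 through \eqref{null}. The photon propagator is free, so $\partial^\mu f_{\mu\nu}$ has zero norm, but its two-point function with the current of $\psi$ is proportional to $\tau_{BC}$.

The second example is exact, and realizes the coefficients $v$ and $\gamma$ of \eqref{four}. Take the four-derivative scalar \cite{Paneitz}, with a background $A$ for its shift symmetry and a background $C$ for its winding symmetry. With $D\varphi=d\varphi-A$ and $V$ the vector dual to $C$, let
\begin{align}
S=\int d^4x\sqrt g\Big(\tfrac12(\nabla^\mu D_\mu\varphi)^2-\big(R^{\mu\nu}-\tfrac13Rg^{\mu\nu}\big)D_\mu\varphi D_\nu\varphi+V^\mu D_\mu\varphi+\kappa\varphi E_4\Big).
\end{align}
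The fields $\varphi$ and $A$ are Weyl invariant. We use
\begin{align}
\delta_\sigma(\nabla^\mu D_\mu\varphi)&=-2\sigma\nabla^\mu D_\mu\varphi+2\nabla^\mu\sigma D_\mu\varphi,\cr
\delta_\sigma\big(R_{\mu\nu}-\tfrac13Rg_{\mu\nu}\big)&=-2\nabla_\mu\nabla_\nu\sigma+g_{\mu\nu}\Box\sigma .
\end{align}
After integration by parts, the first two terms of $S$ vary by\footnote{Their invariance for closed $D\varphi$ is an instance of the structure found by Branson and Gover \cite{BG}.}
\begin{align}
2\int d^4x\sqrt g\,\nabla^\mu\sigma D^\nu\varphi\,(\nabla_\mu D_\nu\varphi-\nabla_\nu D_\mu\varphi)=-2\int d^4x\sqrt g\,\nabla_\mu\sigma\,F^{\mu\nu}D_\nu\varphi .
\end{align}
The last term varies by \eqref{euler}. All dependence on $\varphi$ therefore cancels if we set
\begin{align}
\delta_\sigma(\sqrt g\,V^\nu)=\sqrt g\,\big(2F^{\mu\nu}+8\kappa\,G^{\mu\nu}\big)\nabla_\mu\sigma .
\end{align}
Up to a gauge transformation, this is \eqref{four} with $v\ne0$ and $\gamma\propto\kappa$. The path integral is Gaussian, and its determinant contributes only the usual c-number anomaly. This fixed point thus has an exact 3-group Weyl symmetry.

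\section{Discussions}

Theorem 2 shows that in a unitary theory the structure \eqref{two} belongs to the flow and not to its conformal end points. In \cite{N} it was suggested that a non-Abelian version might be realized at a Banks--Zaks fixed point, with the caveat that its meaning as a symmetry is unclear. The non-Abelian field strength is not gauge invariant, and the theorem shows that no gauge-invariant operator can take its place.

The theorem does not exclude scalar operators in the trace. For $d\le5$, the bound $\Delta\ge d/2-1$ leaves only the Ricci scalar times an operator of dimension $d-2$, and this term is excluded by the commutator argument of \cite{FLP}. In these dimensions the trace is therefore a c-number in all our backgrounds. For $d\ge6$, terms such as $F_{\mu\nu}F^{\mu\nu}O$ are allowed by dimension counting, and we make no claim about them.

The selection rule explains why ordinary higher groups fare differently. A Weyl shift $\sigma P$ of a $q$-form involves sources with $\sum c=q$, just too few to produce a $q$-form current at infinity. In an ordinary higher group, the gauge parameter comes with a further gauge field, so $\sum c=q+2$ and Lemma 2 does not apply. A space-time dependent marginal coupling evades the count in a similar way, since it has $c=1$ and weight zero. This leaves room for vector beta functions \cite{Vec}, which are outside our setting.

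When the Weyl symmetry is spontaneously broken, a dilaton with $\delta_\sigma\phi=\sigma$ is available. The conditions \eqref{WZ} then imply that
\begin{align}
A^a-\phi P^a-*(\phi\tilde P^a+d\phi\wedge N^a)
\end{align}
is Weyl invariant. This extends the invariant 2-form of \cite{N} to every solution of Theorem 1.

Two problems remain for non-unitary theories. We have not classified the shifts with $q>d/2$ outside four dimensions. We also do not know whether every solution of \eqref{WZ}, in particular the non-linear ones in $d\ge8$, is realized at a local fixed point with unbroken conformal symmetry.

\end{document}
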